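\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\F{\mathcal F}
\def\ex{\textup{ex}}

\begin{document}
\title{Degree powers in the degenerate Tur\'an problem:\\ the critical exponent and infinite families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$, let $\F$ be a family of graphs with a bipartite member, and let $q\ge1$ be the largest integer such that every $K_{q,m}$ is $\F$-free. We study the $\F$-free graphs of large order $n$ that maximize the sum of the $p$-th powers of the degrees. Hu, Lan and Liu proved that they contain $K_{q,n-q}$ if $\F$ is finite and $\ex(n,\F)=O(n^{2-1/p-\eps})$ for some $\eps>0$. We weaken both hypotheses. Finiteness can be dropped exactly when $p>2$, and $\ex(n,\F)=o\big(n^{2-1/p}(\log n)^{-1/p}\big)$ suffices, which is best possible for general families. Our theorem holds under a still weaker condition, which can be met when $\ex(n,\F)=\Theta(n^{2-1/p})$. This determines the extremal graphs at the critical exponent for $C_{2k}$ with $k\ge3$ and for $K_{s,t}$ with $s\le t\le 2s-3$. The resulting ranges of $p$ are optimal for $C_6$, $C_{10}$ and $K_{3,3}$. The proof also gives $\ex(n,C_{2k})\le(1.2\sqrt k+o(1))n^{1+1/k}$, removing the logarithmic factor from the bounds of Bukh and Jiang and of He.
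\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $d(v)$ for the degree of a vertex $v$, $d(v,A)$ for its number of neighbours in a set $A$, and $N(A)$ for the set of \emph{common} neighbours of $A$. The maximum degree of $G$ is $\Delta(G)$, the join of $G$ and $H$ is $G\vee H$, and $E_m$ is the edgeless graph of order $m$. A graph is \emph{near $r$-regular} if all its degrees equal $r$, except possibly one that equals $r-1$. An asymptotic statement about a graph of order $n$ refers to a sequence of graphs whose orders tend to infinity.

For real $p\ge1$, put $e_p(G):=\sum_v d(v)^p$. Given a family $\F$, let $\ex(n,\F)$ and $\ex_p(n,\F)$ be the maxima of $e(G)$ and $e_p(G)$ over the $\F$-free graphs of order $n$. We call the graphs attaining $\ex_p(n,\F)$ \emph{extremal}. The family is \emph{degenerate} if it has a bipartite member. In that case $\tau(\F)$ is the least size of an independent vertex cover of such a member. Throughout,
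\[
q:=\tau(\F)-1.
\]
The graph $K_{q,n-q}$ is $\F$-free, so $\ex_p(n,\F)\ge(q-o(1))n^p$.

The study of $\ex_p$ goes back to Caro and Yuster \cite{CY}. For even cycles and complete bipartite graphs, see also Nikiforov \cite{Nik} and Gerbner \cite{Ger}. Suppose that $\ex(n,\F)=O(n^{1+\alpha})$. F\"uredi and K\"undgen \cite{FK} showed that $\ex_p(n,\F)$ is $O(n^p)$ when $p$ exceeds the \emph{critical exponent} $\frac1{1-\alpha}$, and $O(n^p\log n)$ when $p$ equals it. Above the critical exponent, Gao, Liu, Ma and Pikhurko \cite{GLMP} proved that $\ex_p(n,\F)=(q+o(1))n^p$, and Hu, Lan and Liu then described the extremal graphs.

\begin{thm}[\cite{HLL}]\label{thm:HLL}
Let $\F$ be finite and degenerate, with $q\ge1$ and $\ex(n,\F)=O(n^{1+\alpha})$, where $0\le\alpha<1$. If $p>\frac1{1-\alpha}$ and $n$ is large, then every extremal graph contains $K_{q,n-q}$.
\end{thm}

We extend this theorem to infinite families and to the critical exponent. In terms of the Tur\'an number alone, our hypothesis is
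\begin{equation}\label{eq:T}
\ex(n,\F)=o\big(n^2/(n\log n)^{1/p}\big).
\end{equation}
To reach the critical exponent we need two parameters. Let $\gamma_p(\F)\in[0,\infty]$ be the supremum of $\limsup e_p(G)/n^p$ over all sequences of $\F$-free graphs with $\Delta(G)=o(n)$. Let $h_p(\F)$ be the least $h\ge1$ for which there are constants $C$ and $\theta<2-\frac1p$ with the following property: in every $\F$-free graph of order $n$, for every set $S$ of $h$ vertices, at most $Cn^\theta$ edges meet $N(S)$. We shall see that $h_p(\F)\le q$ whenever $q\ge 1$ and $p>1$. Our general hypothesis is
\begin{equation}\label{eq:H}
\gamma_p(\F)<q+1-h_p(\F),
\end{equation}
and it holds in particular if $\gamma_p(\F)<1$. We first prove a stability theorem.

\begin{thm}\label{thm:stab}
Let $p>1$, and let $\F$ be a degenerate family, finite or infinite, with $q\ge1$.
\begin{enumerate}
\item[(a)] If \eqref{eq:T} holds, then $\gamma_p(\F)=0$, and so \eqref{eq:H} holds.
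\item[(b)] If \eqref{eq:H} holds, then $\ex_p(n,\F)=(q+o(1))n^p$, and every $\F$-free graph $G$ with $e_p(G)\ge(q-o(1))n^p$ has $q$ vertices of degree $(1-o(1))n$.
\end{enumerate}
\end{thm}

Call $\F$ \emph{bounded} if, for some $M$, each member has maximum degree at most $M$ and at most $M$ isolated vertices. Finite families are bounded. So are all families of cycles, the family of subdivisions of a fixed graph, and the family of subgraph-minimal graphs having a fixed minor. The following is our main result.

\begin{thm}\label{thm:main}
Let $p>1$, and let $\F$ be a degenerate family with $q\ge1$ that satisfies \eqref{eq:T} or, more generally, \eqref{eq:H}. There are $C$ and $n_0$ such that every extremal graph $G$ of order $n\ge n_0$ has the following properties.
\begin{enumerate}
\item[(a)] $G$ contains $K_{q,n-q-y}$ for some integer $0\le y\le Cn^{2-p}$. In particular, $G$ contains $K_{q,n-q}$ if $p>2$.
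\item[(b)] If $\F$ is bounded, then $G$ contains $K_{q,n-q}$.
\end{enumerate}
\end{thm}

Part (b) contains Theorem \ref{thm:HLL}. For general families, neither the rate in \eqref{eq:T} nor the term $n^{2-p}$ can be improved.

\begin{thm}\label{thm:sharp}
Let $p>1$.
\begin{enumerate}
\item[(a)] There is a degenerate family with $q\ge1$ and $\ex(n,\F)=O\big(n^2/(n\log n)^{1/p}\big)$ such that, for infinitely many $n$, we have $\ex_p(n,\F)\ge(q+1)n^p$ and no extremal graph contains $K_{q,n-q}$.
\item[(b)] If $p\le2$, there is a degenerate family with $q=1$ and $\ex(n,\F)=O(n)$ such that, for infinitely many $n$, every extremal graph has maximum degree at most $n-1-\frac12n^{2-p}$.
\end{enumerate}
\end{thm}

We give three applications. Each was known from \cite{HLL} with a strict inequality on $p$, and the new case is the endpoint.

\begin{thm}\label{thm:cycles}
Let $F\ne C_4$ be the disjoint union of $C_{2k_1},\dots,C_{2k_t}$, where $2\le k_1\le\dots\le k_t$, so that $q=\sum_ik_i-1$. If $p\ge\frac{k_1}{k_1-1}$ and $n$ is large, then the only extremal graph for $\ex_p(n,F)$ is $K_q\vee L$, where $L$ has exactly one edge if $k_t\ge3$, and is a maximum matching if $k_t=2$.
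\end{thm}

For example, $\ex_{3/2}(n,C_6)$ is now known exactly and equals $(2+o(1))n^{3/2}$. The upper bound in \cite{GLMP} is $2164n^{3/2}$.

\begin{thm}\label{thm:Kst}
Let $3\le s\le t\le2s-3$ and $p\ge s$. For large $n$, the extremal graphs for $\ex_p(n,K_{s,t})$ are precisely the $K_{s,t}$-free graphs $K_{s-1}\vee L$ with $L$ near $(t-1)$-regular.
\end{thm}

\begin{thm}\label{thm:bounded}
Let $s\ge2$, and let $F$ be a $K_{s,s}$-free bipartite graph with $q\ge1$ in which all vertices of one class have degree at most $s$. If $p\ge s$ and $n$ is large, then every extremal graph for $\ex_p(n,F)$ contains $K_{q,n-q}$.
\end{thm}

To deduce the case $p=s$ of Theorem \ref{thm:bounded} from Theorem \ref{thm:HLL}, one would need $\ex(n,F)=O(n^{2-1/s-\eps})$. Conlon and Lee \cite{CL} conjectured this and proved it for $s=2$. For general $s$, the best bound known to us is $o(n^{2-1/s})$, due to Sudakov and Tomon \cite{ST}.

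Our estimate for $\gamma_p(C_{2k})$ also bears on the classical problem. Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2k})=O(n^{1+1/k})$. The leading constant was reduced to $k-1$ by Pikhurko \cite{Pik}, to $80\sqrt k\log k$ by Bukh and Jiang \cite{BJ}, and to $16\sqrt{5k\log k}$ by He \cite{He}.

\begin{thm}\label{thm:turan}
For fixed $k\ge2$,
\[
\ex(n,C_{2k})\le\Big(\min\big\{\tfrac12(k-1)^{1-2/k},\,1.2\sqrt k\big\}+o(1)\Big)n^{1+1/k}.
\]
\end{thm}

To our knowledge this is the best constant for every $k\ge4$. For $k=3$, the constant $0.6272$ of F\"uredi, Naor and Verstra\"ete \cite{FNV} is slightly smaller.

\begin{rmk}
An $\F$-free graph containing $K_{q,n-q}$ has $e_p\le qn^p+O(n)$, by \eqref{eq:ell} below. So the containment fails for infinitely many $n$ if $\gamma_p(\F)>q$. Thus, when $h_p(\F)=1$, as for $C_{2k}$ and $K_{s,t}$ at the exponents above, condition \eqref{eq:H} is necessary apart from the case of equality. Equality cannot be allowed in general. It holds for $C_4$ and $p=2$, where polarity graphs have $e_2=n^2+(1+o(1))n^{3/2}$.

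Convexity gives $\ex_p(n,F)\ge n(2\,\ex(n,F)/n)^p$. The constructions of Benson \cite{Ben} and Brown \cite{Bro} therefore show that the range of $p$ is optimal in Theorem \ref{thm:cycles} when $k_1\in\{2,3,5\}$, and in Theorem \ref{thm:Kst} for $K_{3,3}$. We do not know whether the logarithm in \eqref{eq:T} is needed for finite families.
\end{rmk}

Section \ref{sec:stab} contains the proof of Theorem \ref{thm:stab}, and Section \ref{sec:main} those of Theorems \ref{thm:main} and \ref{thm:sharp}. The applications are in Section \ref{sec:app}.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

Fix $\ell$ such that $K_{q+1,\ell+1}$ contains a member of $\F$. In an $\F$-free graph, any $q+1$ vertices have at most $\ell$ common neighbours. That is,
\begin{equation}\label{eq:ell}
d(v,N(U))\le\ell\qquad\text{whenever $|U|=q$ and $v\notin U$.}
\end{equation}
Hence at most $(q+\ell)n$ edges meet $N(U)$, which shows that $h_p(\F)\le q$. We list the vertices of a graph as $v_1,\dots,v_n$, with degrees $d_1\ge\dots\ge d_n$.

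\begin{lemma}\label{lem:top}
If $G$ is $\F$-free and $A\subseteq V(G)$ has size at most $n^{1/(q+2)}$, then $\sum_v\max\{d(v,A)-q,0\}=o(n)$. In particular, $\sum_{a\in A}d(a)\le(q+o(1))n$.
\end{lemma}

\begin{proof}
The first sum is at most $\sum_v\binom{d(v,A)}{q+1}\le\ell\binom{|A|}{q+1}=o(n)$.
\end{proof}

The next lemma uses a sampling argument, as in \cite{GLMP}; see also \cite{FK}.

\begin{lemma}\label{lem:sparse}
Let $G$ be $\F$-free with $\Delta(G)=o(n)$, and let $\eps=\eps(n)\to0$. Suppose that, for $n^{1/(q+2)}<m\le n$, every set of at most $2m$ vertices spans at most $\eps m^2/(m\log n)^{1/p}$ edges. Then $e_p(G)=o(n^p)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}, the terms $d_m^p$ with $m\le n^{1/(q+2)}$ sum to $O(\Delta(G)^{p-1}n)=o(n^p)$. For larger $m$, let $R$ be a uniformly random set of $m$ vertices. The sum $\sum_{i\le m}d(v_i,R)$ has expectation at least $m^2d_m/n$, and it is at most twice the number of edges spanned by $R\cup\{v_1,\dots,v_m\}$. Thus $d_m^p\le(2\eps n)^p/(m\log n)$, and these terms also sum to $o(n^p)$.
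\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Part (a) follows from Lemma \ref{lem:sparse}, since $\log m=\Theta(\log n)$ in the range considered there.

For (b), write $\gamma=\gamma_p(\F)$ and $h=h_p(\F)$, and let $G$ be $\F$-free with $e_p(G)\ge(q-o(1))n^p$. It suffices to show that every subsequence has a further subsequence along which $e_p(G)/n^p\to q$ and $d_q/n\to1$. Let $A:=\{v_i:i\le\log n\}$, and let $Z$ be the set of vertices outside $A$ with fewer than $h$ neighbours in $A$. We may assume that $|Z|/n\to z$ and that $d_i/n\to x_i$ for every $i$.

\begin{clm}\label{clm:A}
We have $\sum_ix_i\le q$ and
\[
\lim n^{-p}\sum_{a\in A}d(a)^p=\sum_ix_i^p\le h-1+(q+1-h)(1-z)^p.
\]
\end{clm}

\begin{proof}
Lemma \ref{lem:top}, applied to $\{v_1,\dots,v_j\}$, gives
\[
x_1+\dots+x_j\le z\min\{j,h-1\}+(1-z)\min\{j,q\}=y_1+\dots+y_j,
\]
where $(y_i)$ consists of $h-1$ ones, then $q+1-h$ terms equal to $1-z$, and then zeros. So $\sum_i x_i\le q$. Since $(x_i)$ is non-increasing, convexity and summation by parts give
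\[
\sum_{i\le j}(x_i^p-y_i^p)\le\sum_{i\le j}px_i^{p-1}(x_i-y_i)\le0
\]
for all $j$. Finally, $\sum_{j<i\le\log n}d_i^p\le d_j^{p-1}(q+o(1))n$ and $x_j\le q/j$, so the limit is as stated.
\end{proof}

\begin{clm}\label{clm:B}
$\sum_{v\notin A}d(v)^p\le(\gamma z^p+o(1))n^p$.
\end{clm}

\begin{proof}
By Lemma \ref{lem:top}, all degrees outside $A$ are $O(n/\log n)$. Let $G_1$ be the spanning subgraph of $G$ formed by the edges of $G-A$ that do not lie inside $Z$. Each of its edges meets $N(S)$ for some $h$-set $S\subseteq A$. If $|R|\le2m$, then the definition of $h$, applied to the graphs $G[R\cup S]$, gives $e(G_1[R])=O((\log n)^hm^\theta)$ with $\theta<2-\frac1p$. Hence $e_p(G_1)=o(n^p)$ by Lemma \ref{lem:sparse}.

Next, $e_p(G[Z])\le(\gamma z^p+o(1))n^p$. For $z>0$ this is the definition of $\gamma$. For $z=0$, enlarge $Z$ to a set of $\lfloor\eps n\rfloor$ vertices outside $A$, and let $\eps\to0$. Finally, $\sum_vd(v,A)^p\le n(\log n)^p=o(n^p)$. The claim follows from these three estimates and Minkowski's inequality.
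\end{proof}

The two claims give
\[
q\le\liminf\frac{e_p(G)}{n^p}\le\limsup\frac{e_p(G)}{n^p}\le\sum_ix_i^p+\gamma z^p\le q-(q+1-h-\gamma)z.
\]
By \eqref{eq:H}, we have $z=0$ and equality throughout. Then $\sum_i x_i^p=q\ge\sum_i x_i$, so every $x_i$ is $0$ or $1$, and exactly $q$ of them are $1$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be extremal. Put $U:=\{v_1,\dots,v_q\}$, $X:=N(U)$, $Y:=V(G)\setminus(U\cup X)$ and $y:=|Y|$. By Theorem \ref{thm:stab}, we have $y=o(n)$, and there is $C_0$ with $\ex_p(m,\F)\le C_0m^p$ for all $m$. We may assume that $y\ge1$.

Following \cite{HLL}, let $G^*$ be obtained from $G$ by making $U$ the neighbourhood of every vertex of $Y$. At least $y$ edges are added at $U$, so the contribution of $U$ to $e_p$ grows by at least $py|X|^{p-1}$. By \eqref{eq:ell}, the vertices of $X$ lose at most $\ell y$ edges in total, and their degrees are at most $q+\ell+y$. Their contribution therefore falls by $O(y^p)$. Also,
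\[
\sum_{v\in Y}d_G(v)^p\le2^{p-1}\big(y(q+\ell)^p+e_p(G[Y])\big)=O(y^p).
\]
As $y^p=o(yn^{p-1})$ and $p>1$, we obtain $e_p(G^*)\ge e_p(G)+yn^{p-1}$ for large $n$.

When $\F$ is infinite, $G^*$ need not be $\F$-free. For $W\subseteq X$, let $G_W$ be obtained from $G^*$ by deleting the edges of $G[X]$ that meet $W$. There are at most $\ell|W|$ such edges, and their ends have degree at most $q+\ell$ in $G^*$. Since $G$ is extremal, there is a constant $C$ such that
\begin{equation}\label{eq:W}
yn^{p-1}\le C|W|\qquad\text{whenever $G_W$ is $\F$-free.}
\end{equation}

(a) There are only finitely many graphs $J$ of order $q$. So there is $m_0$ such that, for each of them, if $J\vee E_{m_0}$ is $\F$-free, then so is $J\vee E_m$ for every $m$. For large $n$, the graph $G$ contains $G[U]\vee E_{m_0}$. Hence $G_X=G[U]\vee E_{n-q}$ is $\F$-free, and \eqref{eq:W} gives $y\le Cn^{2-p}$.

(b) Let $M$ be as in the definition of a bounded family, and take $|W|=(q+1)M$. In $G_W$, every vertex of $W\cup Y$ has neighbourhood $U$. A copy of $F\in\F$ in $G_W$ thus has at most $qM$ non-isolated and at most $M$ isolated vertices in $W\cup Y$. Permuting $W\cup Y$ moves this copy into $G_W-Y\subseteq G$, which is impossible. So \eqref{eq:W} gives $y=O(n^{1-p})$, contradicting $y\ge1$ for large $n$.
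\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $M:=\lceil12p\rceil$, $s:=2M+1$ and $c:=2(4s)^{1/p}$. Form a random bipartite graph $G$ with classes $\{a_1,\dots,a_n\}$ and $B$, where $|B|=n$. For $\sqrt n\le i\le n$ and $b\in B$, include $a_ib$ independently with probability $c(i\log n)^{-1/p}$, which is at most $n^{-1/(2p)}$ for large $n$. There are no other edges. By Chernoff's bound, with high probability
\[
e_p(G)\ge(1-o(1))\sum_{\sqrt n\le i\le n}\frac{c^pn^p}{i\log n}=(2s-o(1))(2n)^p.
\]

The probability that some set of $v\le n^{1/(8p)}$ vertices spans at least $Mv$ edges is at most
\[
\sum_{1\le v\le n^{1/(8p)}}(2n)^v\big(v^2n^{-1/(2p)}\big)^{Mv}\le\sum_{v\ge1}(2n^{-2})^v=o(1).
\]
For larger $v$, the expected number of edges in a given $v$-set is at most
\[
v\sum_{i\le v}c(i\log n)^{-1/p}\le\mu_v:=\frac{cp}{p-1}\cdot\frac{v^2}{(v\log n)^{1/p}}.
\]
The set spans more than $7\mu_v$ edges with probability at most $e^{-\mu_v}$. Since $\mu_v/(v\log n)\to\infty$ uniformly in this range, a union bound applies. So for every large $n$ there is an outcome $G$ with $e_p(G)\ge s(2n)^p$ that is $K_{s,s}$-free, and in which any $v\ge2$ vertices span at most $g(v):=Cv^2/(v\log v)^{1/p}$ edges. Here $C$ depends only on $p$, and we take it large enough that $g(v)\ge sv$ for all $v\ge2$.

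Let $\F$ consist of $K_{s,s}$ and, for each $v\ge2$, all graphs with $v$ vertices and more than $g(v)$ edges. Every $K_{s-1,m}$ is $\F$-free, so $q=s-1$. As $G$ is $\F$-free, $\ex_p(2n,\F)\ge(q+1)(2n)^p$. By \eqref{eq:ell}, no $\F$-free graph of order $2n$ containing $K_{q,2n-q}$ reaches this value when $n$ is large.

(b) By \cite{ES}, there are $4$-regular graphs $R_1,R_2,\dots$ of orders $n_1,n_2,\dots$ such that $R_{i+1}$ has girth greater than $2n_i$. Let $\F$ consist of the graphs without isolated vertices that are contained in no $K_1\vee R_i$. Then $\ex(n,\F)=O(n)$, all stars are $\F$-free, and $K_{2,6}\in\F$. Thus $q=1$.

Let $i$ be large, $y:=\lfloor n_i^{2-p}\rfloor$ and $n:=n_i+1+y\le 2n_i$. Adding $y$ isolated vertices to $K_1\vee R_i$ shows that $\ex_p(n,\F)\ge n_i^p+5^pn_i$. Suppose that an $\F$-free graph $G$ of order $n$ has a vertex $u$ of degree greater than $n_i$. Apart from its isolated vertices, $G$ embeds in some $K_1\vee R_j$ with $j>i$, and $u$ is mapped to the apex. So $G-u$ is a forest of maximum degree at most $4$. Using $(1+d)^p\le1+d(5^p-1)/4$ for $0\le d\le4$, we get
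\[
e_p(G)\le(n_i+y)^p+\frac{5^p+1}2\,n\le n_i^p+\Big(p+\frac{5^p+1}2+o(1)\Big)n_i.
\]
Since $p\le2<(5^p-1)/2$, the graph $G$ is not extremal. Hence extremal graphs have maximum degree at most $n-1-y$, and $y=(1+o(1))n^{2-p}$.
\end{proof}

\section{Applications of the main result}\label{sec:app}

If $\gamma_p(F)<\infty$ and $p'>p$, then $\gamma_{p'}(F)=0$, because $e_{p'}(G)\le\Delta(G)^{p'-p}e_p(G)$. So we need to verify \eqref{eq:H} only at the endpoints. We also note that, for any vertex set $X$, some bipartite subgraph with one class inside $X$ contains at least half of the edges meeting $X$. To see this, take a random subset of $X$ as that class.

\begin{lemma}\label{lem:trunc}
Let $(F,p)$ be $(C_{2k},\frac k{k-1})$ with $k\ge2$, or $(K_{s,t},s)$ with $t\ge s\ge2$. In the definition of $\gamma_p(F)$ it suffices to consider graphs of maximum degree at most $D:=n^{1-1/p}\log n$.
\end{lemma}

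\begin{proof}
Consider an $F$-free bipartite graph with classes of sizes $m\le n$. For $F=C_{2k}$, Naor and Verstra\"ete \cite{NV} proved that it has $O((mn)^{(k+1)/(2k)}+n)$ edges if $k$ is odd, and $O(m^{(k+2)/(2k)}n^{1/2}+n)$ edges if $k$ is even. For $F=K_{s,t}$, it has $O(mn^{1-1/s}+n)$ edges \cite{KST}. Each bound has the form $O(nm^{1-1/p}(m/n)^\eta+n)$ with $\eta>0$. Applying this to the edges that meet $\{v_1,\dots,v_m\}$, we find that every $F$-free graph $G$ satisfies
\[
d_m=O\big(nm^{-1/p}(m/n)^\eta+n/m\big)\qquad(1\le m\le n).
\]
So $A:=\{v:d(v)>D\}$ has size $o(n)$. For each fixed $j$,
\[
\sum_{a\in A}d(a)^p\le j\Delta(G)^p+O\big(n^p(|A|/n)^{p\eta}+n^pj^{1-p}\big).
\]
If $\Delta(G)=o(n)$, it follows that this sum is $o(n^p)$. Also $\sum_{v\notin A}d(v,A)^p\le D^{p-1}\sum_{a\in A}d(a)\le\sum_{a\in A}d(a)^p$. By Minkowski's inequality, deleting the edges that meet $A$ changes $e_p(G)^{1/p}$ by $o(n)$.
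\end{proof}

\subsection{Proof of Theorems \ref{thm:cycles} and \ref{thm:turan}}

Put $a_k:=\min\{(k-1)^{k-2},\,k(5k)^{(k-1)/2}\}$. Both theorems follow from the next estimate.

\begin{thm}\label{thm:gamma}
For $k\ge2$ and $p=\frac k{k-1}$, we have $\gamma_p(C_{2k})\le a_k^{1/(k-1)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
We check \eqref{eq:H} for $p=\frac k{k-1}$, where $k:=k_1$. Let $G$ be $F$-free, and let $S$ be a set of $t$ vertices. If more than $Cn$ edges meet $N(S)$, with $C=C(F)$ large, then $G-S$ has a bipartite subgraph of minimum degree at least $|V(F)|$ with one class inside $N(S)$. In it we greedily find disjoint paths of lengths $2k_1-2,\dots,2k_t-2$ with all ends in $N(S)$. Together with $S$, they give a copy of $F$. Hence $h_p(F)\le t$, and $q+1-h_p(F)\ge\sum_i(k_i-1)$.

Now let $\Delta(G)=o(n)$. Choose disjoint copies of $C_{2k_1},C_{2k_2},\dots$ in turn for as long as possible, and delete all edges meeting them. This changes $e_p(G)^{1/p}$ by $o(n)$, and leaves a $C_{2k_i}$-free graph for some $i$. If $k_i>k$, then $\gamma_p(C_{2k_i})=0$ by \cite{BS} and Theorem \ref{thm:stab}(a). So Theorem \ref{thm:gamma} gives
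\[
\gamma_p(F)\le(k-1)^{(k-2)/(k-1)}<\sum_i(k_i-1),
\]
where the last inequality holds because $k\ge3$ or $t\ge2$.

By Theorem \ref{thm:main}, for every $p\ge\frac k{k-1}$, a large extremal graph $G$ contains $K_{q,n-q}$. Let $U$ and $X$ be its classes, with $|U|=q$. Suppose that $G[X]$ has two edges, which we require to be incident if $k_t=2$. They lie on a $C_{2k_t}$ that uses only $k_t-1$ vertices of $U$, and the rest of $U$ suffices for the other cycles of $F$. Therefore $G\subseteq K_q\vee L$, with $L$ as in the statement. Every $C_{2k_i}$ in $K_q\vee L$ uses at least $k_i$ vertices of the $K_q$. So $K_q\vee L$ is $F$-free, and it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Let $p=\frac k{k-1}$. In a $C_{2k}$-free graph, delete the edges at the $\lfloor\log n\rfloor$ vertices of largest degree. By Lemma \ref{lem:top}, we lose $O(n)$ edges and obtain a graph $G$ with $\Delta(G)=o(n)$. By convexity and Theorem \ref{thm:gamma},
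\[
2e(G)/n\le(e_p(G)/n)^{1/p}\le\big(a_k^{1/k}+o(1)\big)n^{1/k}.
\]
Finally, $a_k^{1/k}\le(k-1)^{1-2/k}$ and $a_k^{1/k}\le\sqrt{5k}\,(k/5)^{1/(2k)}\le\sqrt{5k}\,e^{1/(10e)}<2.4\sqrt k$.
\end{proof}

We prove Theorem \ref{thm:gamma} by counting walks, as was done for short cycles in \cite{GLMP}. The lower bound adapts the standard entropy proof of the Blakley--Roy inequality.

\begin{lemma}\label{lem:lower}
Let $k\ge2$ and $p=\frac k{k-1}$. A graph $G$ of order $n$ has at least $e_p(G)^{k-1}/n^{k-2}$ walks of length $k$.
\end{lemma}

\begin{proof}
Assume that $G$ has an edge. Choose a vertex $a$ with probability $d(a)^p/e_p(G)$, and a uniformly random neighbour $b$ of $a$. Writing $H$ for entropy, we have $H(a,b)=H(a)+\mathbb E\log d(a)$ and $H(a)+p\,\mathbb E\log d(a)=\log e_p(G)$. Let $w_0,\dots,w_k$ be the Markov chain in which $(w_i,w_j)$ is distributed as $(a,b)$ whenever $i$ is odd and $|i-j|=1$. It is supported on walks, and its entropy is
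\[
kH(a,b)-\sum_{i=1}^{k-1}H(w_i)\ge kH(a,b)-H(a)-(k-2)\log n=\log\frac{e_p(G)^{k-1}}{n^{k-2}}.\qedhere
\]
\end{proof}

For the upper bound we use the following result.

\begin{lemma}[{Pikhurko \cite[Lemma 2.2 and Claim 3.1]{Pik}}]\label{lem:pik}
Let $k\ge3$, let $G$ be $C_{2k}$-free, and let $V_i$ be the set of vertices at distance $i$ from a given vertex. For $1\le i\le k-1$, neither $G[V_i]$ nor the bipartite graph $G[V_i,V_{i+1}]$ has a bipartite subgraph of minimum degree at least $k$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $k\ge2$ and $D\ge1$. In a $C_{2k}$-free graph $G$ of order $n$ with $\Delta(G)\le D$, at most $a_kn+O_k(D^{k-1})$ walks of length $k$ start at any given vertex $x$.
\end{lemma}

\begin{proof}
For $k=2$ there are at most $n+D$ such walks. Let $k\ge3$, and let $V_i$ be the set of vertices at distance $i$ from $x$, so that $|V_i|\le D^i$. Implicit constants depend only on $k$.

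A graph of minimum degree at least $2k-1$ has a bipartite subgraph of minimum degree at least $k$. So Lemma \ref{lem:pik} shows that, for $0\le i\le k-1$, the graph $G[V_i,V_{i+1}]$ is $(k-1)$-degenerate and $G[V_i]$ is $(2k-2)$-degenerate. Orient these graphs with out-degrees at most $k-1$ and $2k-2$ respectively. Every edge of every walk under consideration is now oriented, and all out-degrees are at most $4k$. For $v\in V_i$, let $\pi(v)$ be the set of out-neighbours of $v$ in $V_{i-1}$. We call them the \emph{parents} of $v$. There are at most $k-1$ of them.

Only $O(D^{k-1})$ of the walks traverse some edge in the direction of its orientation. Of the others, at most $(4k)^k$ end at any given vertex, so $O(D^{k-1})$ of them end outside $V_k$. It remains to count the \emph{proper} walks $x=w_0,\dots,w_k$, those with $w_i\in V_i$ and $w_{i-1}\in\pi(w_i)$ for all $i\ge1$.

Fix $w_k$. No two proper walks to $w_k$ are internally disjoint, since they would form a $C_{2k}$. Apply Menger's theorem to the digraph of arcs from vertices to their parents. It shows that all these walks share an internal vertex. So when we choose $w_{k-1},\dots,w_1$ in turn, one choice is forced, and there are at most $(k-1)^{k-2}$ such walks. This gives the first term in $a_k$, which is the only one needed for Theorem \ref{thm:cycles}.

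For the second term, call a vertex $c$ \emph{bad} if $\sum_{b\in\pi(c)}|\pi(b)|>5k$. The proof of the next claim builds a zigzag path in three consecutive levels, an idea of Bukh and Jiang \cite{BJ}. We handle irregular degrees with the sunflower lemma \cite{ER}: among sufficiently many sets of bounded size, there are any prescribed number whose pairwise intersections all coincide.

\begin{clm}\label{clm:bad}
For $2\le j\le k-1$, the level $V_j$ has $O(D^{j-1})$ bad vertices.
\end{clm}

\begin{proof}
Suppose that it has more than $KD^{j-1}$, where $K=K(k)$ is large. For a bad vertex $c$, let $\beta:=|\pi(c)|$, so that $6\le\beta<k$. Let $\alpha$ be the third largest of the numbers $|\pi(b)|$ with $b\in\pi(c)$. Then $(\beta-2)\alpha>3k$, and hence
\begin{equation}\label{eq:ab}
(\alpha-2)(\beta-2)>k.
\end{equation}
Fix the most frequent pair $(\alpha,\beta)$, and colour $V_{j-1}$ randomly with colours $1,\dots,\beta$. For some colouring there is a set $T$ of at least $Kk^{-k-2}D^{j-1}$ bad vertices of $V_j$ such that each $c\in T$ has exactly one parent $b_i(c)$ of each colour $i$, and $|\pi(b_i(c))|\ge\alpha$ for $i\le3$. Put
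\[
\Gamma(c):=\bigcup_{i\le3}\pi(b_i(c))\subseteq V_{j-2},\qquad B(c):=\{c\}\cup\pi(c).
\]

\emph{Step 1: cleaning.} We shrink $T$ until the following hold for all $c\in T$ and all $S\subseteq V_{j-1}\cup V_j$ with $|S|\le3k$.
\begin{enumerate}
\item[(i)] For every $a\in\Gamma(c)$, some $c'\in T$ has $a\in\Gamma(c')$ and $B(c')\cap S=\emptyset$.
\item[(ii)] If $\pi(c)\cap S=\emptyset$, then for every $b\in\pi(c)$, some $c'\in T$ has $b\in\pi(c')$ and $B(c')\cap S=\emptyset$.
\end{enumerate}
While some $c$ violates (i) or (ii), delete it from $T$ and charge it to the vertex $a$ or $b$ concerned. When $a$ is first charged, every remaining $c'$ with $a\in\Gamma(c')$ lies in $S$ or has a parent in $S$. So $a$ is charged at most $3kD$ times.

Each $b$ is charged $O(1)$ times. Otherwise, the sets $B(c)$ of some $3k+2$ vertices charged to $b$ form a sunflower. Let $c$ be the first of these vertices to be deleted, and let $S$ be the set that witnessed this. The kernel of the sunflower lies in $\pi(c)$, so it misses $S$. Hence one of the other $3k+1$ sets misses $S$, contrary to the choice of $S$.

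Thus $O(D|V_{j-2}|+|V_{j-1}|)=O(D^{j-1})$ vertices are deleted, and $T$ stays non-empty. Say that $c,c'\in T$ are \emph{linked} if $\pi(c)$ meets $\pi(c')$ or $\Gamma(c)$ meets $\Gamma(c')$. Replace $T$ by one connected component of this relation. Properties (i) and (ii) are preserved.

\emph{Step 2: branches.} Let $A:=\bigcup_{c\in T}\Gamma(c)$, so that $|A|\ge\alpha\ge3$. In a breadth-first search tree rooted at $x$, the deepest common ancestor of $A$ lies at some distance $\rho$ from $A$, where $1\le\rho\le j-2$. Its children divide $A$ into at least two non-empty \emph{branches}. Put $L:=k-\rho$, so that $3\le L<k$. If a path of length $2L$ within $V_{j-2}\cup V_{j-1}\cup V_j$ has both ends in $A$, then they lie in the same branch, since otherwise the tree completes a $C_{2k}$.

Suppose that $c,c'\in T$, possibly equal, share a parent $b$ of colour at least $4$. Let $a\in\Gamma(c)$ and $a'\in\Gamma(c')$. We show in Step 3 that $a$ and $a'$ lie in the same branch. Taking $c=c'$, it follows that each $\Gamma(c)$ lies in one branch. It also follows that linked vertices have the same branch, because a shared parent of colour at most $3$ makes $\Gamma(c)$ and $\Gamma(c')$ meet. So $A$ is a single branch, a contradiction.

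\emph{Step 3: the path.} There are paths $P=afcb$ and $P'=a'f'c'b$, where $f$ and $f'$ have colours at most $3$. It suffices to find a path of length $2L-3$ from $b$ to $A$, within the three levels, that meets $P\cup P'$ only in $b$. Indeed, its other end then lies in the branch of $a$ and in that of $a'$. By \eqref{eq:ab}, we can write
\[
L=L_1+\dots+L_m,\qquad m\le\alpha-2,\quad L_1\ge3,\quad 1\le L_r\le\beta-1\ \text{ for all $r$}.
\]
We build the path in $m$ rounds, and regard the vertices of $P\cup P'$ as used from the outset. Round $1$ visits $L_1-1$ vertices of $V_{j-1}$, beginning with $b$. Round $r\ge2$ visits $L_r$ of them. Within a round these vertices have distinct colours, and the last colour is at most $3$. In round $1$ we also avoid the colours of $f$ and $f'$, which is possible because $L_1-2\le\beta-3$.

In a round $r\ge2$, call a vertex of $V_{j-1}$ \emph{old} if it was used before that round began. In round $1$ no vertex is old. We maintain the condition that the current vertex $u\in V_{j-1}$ is a parent of some $c^*\in T$ with no old parent. Initially $u=b$ and $c^*=c$. There are three kinds of move.
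\begin{itemize}
\item To continue a round, apply (ii) to $c^*$ and $u$, with $S$ consisting of the old vertices and the used vertices of $V_j$. This gives an unused $c^{**}\in T$ that has $u$ as a parent and has no old parent. Move to $c^{**}$, and then to its parent of the next colour, which is unused.
\item To end a round, move from $u$ to an unused parent of $u$. One exists, because $u$ has at least $\alpha$ parents and at most $m+1<\alpha$ vertices of $V_{j-2}$ have been used. It lies in $A$.
\item To begin a new round from $a^*\in A$, apply (i) with $S$ the set of used vertices of $V_{j-1}\cup V_j$. This gives $c^*\in T$ with $a^*\in\Gamma(c^*)$ and with no old parent. Move to a vertex $b_i(c^*)$ adjacent to $a^*$, where $i\le3$.
\end{itemize}
Throughout, $|S|\le2L+2\le3k$. Round $1$ has $2L_1-3$ edges and round $r\ge2$ has $2L_r$ edges, so the path has the required length.
\end{proof}

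By Claim \ref{clm:bad}, for each $2\le j\le k-1$, the number of proper walks with $w_j$ bad is at most $O(D^{j-1})k^jD^{k-j}=O(D^{k-1})$. To count the other proper walks ending at $w_k$, choose $w_{k-1}$ in at most $k$ ways. Then choose the earlier vertices two at a time, in at most $5k$ ways for each pair. As $w_0=x$ is fixed, there are at most $k(5k)^{(k-1)/2}$ such walks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
By Lemma \ref{lem:trunc}, we may assume that $\Delta(G)\le D=n^{1/k}\log n$. Then $D^{k-1}=o(n)$, and Lemmas \ref{lem:lower} and \ref{lem:upper} give $e_p(G)^{k-1}\le(a_k+o(1))n^k$.
\end{proof}

\subsection{Complete bipartite graphs}

We use a weighted form of F\"uredi's argument \cite{Fur} for the Zarankiewicz problem, in which one first fixes $s-2$ vertices.

\begin{lemma}\label{lem:Kst}
For $3\le s\le t$, we have $\gamma_s(K_{s,t})\le t-s+1$.
\end{lemma}

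\begin{proof}
Let $G$ be $K_{s,t}$-free. By Lemma \ref{lem:trunc}, we may assume that $\Delta(G)\le D=n^{1-1/s}\log n$. Put $\delta:=n^{1-1/s}/(\log n)^s$. Repeatedly deleting the edges at a vertex of degree less than $\delta$ lowers $e_s(G)$ by $O(n\delta D^{s-1})=o(n^s)$. So we may assume that all non-zero degrees are at least $\delta$.

Give each non-isolated vertex $b$ the weight $\binom{d(b)}{s-2}^{-1}$, and let $\omega=O(\delta^{2-s})$ be the largest weight. For an $(s-2)$-set $A$ and a vertex $a\notin A$, let $W_A$ and $W_{A,a}$ be the total weights of $N(A)$ and $N(A\cup\{a\})$. Then $\sum_AW_A\le n$, and
\[
\sum_{A\not\ni a}W_{A,a}=\sum_{b\in N(a)}\Big(1-\frac{s-2}{d(b)}\Big)=(1-o(1))d(a).
\]
Write $A\sim a$ if $a\notin A$ and $W_{A,a}\ge\omega\log n$. The other terms contribute at most $n^{s-2}\omega\log n=o(\delta)$. Hence $\sum_{A\sim a}W_{A,a}=(1-o(1))d(a)$, uniformly in $a$.

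Give each $s$-tuple of vertices the product of their weights. If $A\sim a$, then the tuples of distinct vertices of $N(A\cup\{a\})$ have total weight at least $(W_{A,a}-s\omega)^s=(1-o(1))W_{A,a}^s$. Any $s$ distinct vertices of $N(A)$ have at most $t-s+1$ common neighbours outside $A$. So, for each $A$,
\[
\sum_{a:\,A\sim a}W_{A,a}^s\le(t-s+1+o(1))W_A^s.
\]
H\"older's inequality now gives
\[
(1-o(1))\sum_ad(a)^s\le\Big(\sum_AW_A\Big)^{s-1}\sum_a\sum_{A\sim a}\frac{W_{A,a}^s}{W_A^{s-1}}\le(t-s+1+o(1))n^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kst}]
For every vertex $u$ of a $K_{s,t}$-free graph,
\[
\sum_{v\in N(u)}\binom{d(v)-1}{s-1}\le(t-1)\binom n{s-1}.
\]
By convexity, $O(n^{2-1/(s-1)})$ edges meet $N(u)$, so $h_s(K_{s,t})=1$. Since $t-s+1<s-1=q$, Lemma \ref{lem:Kst} gives \eqref{eq:H}. By Theorem \ref{thm:main}, a large extremal graph has the form $J\vee L$ with $|V(J)|=s-1$, and necessarily $\Delta(L)\le t-1$.

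We finish as in \cite{Ger,HLL}. Among all graphs of this form, $e_p$ is largest exactly when $J$ is complete and $L$ is near $(t-1)$-regular. It remains to see that one such graph is $K_{s,t}$-free. For large $n$ we may choose $L$ of girth at least $5$ \cite[Lemma 2.2]{GH}. A copy of $K_{s,t}$ would have at least $t+1$ vertices in $L$, and so $L$ would contain $K_{1,t}$ or $C_4$.
\end{proof}

\subsection{Graphs with bounded degrees in one class}

The hypergraph removal lemma \cite{Gow,NRS} implies that an $s$-uniform hypergraph of order $n$ with $o(n^v)$ cliques of order $v$ has a set of $o(n^s)$ edges containing an edge of each such clique. Its use here, together with Ramsey's theorem, follows Sudakov and Tomon \cite{ST}. We add a weighting that treats all sizes of degree at once.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By Theorem \ref{thm:main}, it suffices to prove that $\gamma_s(F)=0$. Let $F^*$ consist of $v$ points and, for each $s$-set of points, $s-1$ further vertices adjacent to exactly that set. For a large constant $v$ we have $F\subseteq F^*$. Put $f:=|V(F^*)|$.

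Suppose that $G$ is $F$-free, $\Delta(G)=o(n)$ and $e_s(G)\ge\eps n^s$, where $\eps>0$ is fixed. Write $\mu(A):=|N(A)|/n$, and choose $Q\subseteq V(G)$ with $\sum_{a\in Q}\mu(a)^s=\eps+o(1)$. Let $\mathcal H$ be the hypergraph of those $s$-sets that have at least $s-1$ common neighbours in $Q$.

Only $o(n^v)$ sets of $v$ vertices span an edge of $G$. As $\sum_{a\in Q}\mu(a)^{s+1}=o(1)$, only $o(n^v)$ of them contain $s+1$ vertices with a common neighbour in $Q$. Any other $v$-clique of $\mathcal H$ would extend to a copy of $F^*$. So some $\mathcal R\subseteq\mathcal H$ with $|\mathcal R|=o(n^s)$ contains an edge of every $v$-clique of $\mathcal H$.

Call an $s$-set \emph{light} if it has fewer than $f$ common neighbours. Every $v$-set contains a light $s$-set, since otherwise $F^*$ embeds greedily. By Ramsey's theorem, there is a constant $r$ such that every $r$-clique of $\mathcal H$ contains a light member of $\mathcal R$. By averaging, a clique of order $m\ge r$ contains $\Omega(m^s)$ of them. In what follows, $A$ ranges over the $(s-1)$-subsets of $Q$. Each $N(A)$ is a clique of $\mathcal H$, and a light set lies in at most $f^{s-1}$ of these cliques. Therefore
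\begin{equation}\label{eq:large}
\sum_{A:\,|N(A)|\ge r}\mu(A)^s=O(|\mathcal R|/n^s)=o(1).
\end{equation}

Put $\lambda(A):=\prod_{a\in A}\mu(a)^{s-1}$ and $\phi(b):=\sum_{a\in Q\cap N(b)}\mu(a)^{s-1}$. The average of $\phi$ over $V(G)$ is $\eps+o(1)$, and the terms of $\phi(b)$ are uniformly $o(1)$. By convexity,
\[
(s-1)!\sum_A\lambda(A)\mu(A)\ge\frac1n\sum_b\max\{\phi(b)-o(1),0\}^{s-1}\ge\eps^{s-1}-o(1).
\]
On the other hand, H\"older's inequality gives $\sum_{a\in Q}\mu(a)^{s-1}=O(n^{1/s})$. So the sets $A$ with $|N(A)|<r$ contribute $O(n^{-1/s})$ to the left-hand side. Since $\sum_A\lambda(A)^{s/(s-1)}=O(1)$, the remaining sets contribute $o(1)$, by \eqref{eq:large} and H\"older's inequality. This contradiction completes the proof.
\end{proof}

\end{document}
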